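\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand\RR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\p{\partial}
\newcommand\jy{\langle y\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prandtl equation]{A short proof of the well-posedness of the Prandtl equation in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76D10, 76D03}
\keywords{Prandtl equation, monotonic shear flow, Sobolev spaces, energy method, difference quotients.}

\begin{abstract}
We give a short proof of the theorem of Alexandre, Wang, Xu and Yang on the existence, uniqueness and stability of solutions to the Prandtl equation near a monotonic shear flow. In a frame moving with the outer flow, we replace the tangential derivative by a difference quotient. One linear energy estimate controls the highest tangential derivative, and the other bounds come from the one-dimensional heat equation. The perturbation need not be small. One decay assertion in the original statement is false. We show this by an example, and prove that assertion with the optimal weight.
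\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary layer beneath a uniform outer flow is governed by the Prandtl equation
\begin{equation}\label{prandtl}
\begin{cases}
u_t+uu_x+vu_y=u_{yy},\quad u_x+v_y=0,\qquad t>0,\ (x,y)\in\RR^2_+,\\
u|_{y=0}=v|_{y=0}=0,\quad \lim_{y\to\infty}u=1,\quad u|_{t=0}=u_0 .
\end{cases}
\end{equation}
Since $v=-\int_0^yu_x$, the term $vu_y$ costs a tangential derivative, which the diffusion does not restore. Around a shear flow with a non-degenerate critical point, this makes the linearized problem ill-posed in Sobolev spaces \cite{GD}. For data increasing in $y$, Oleinik constructed local solutions through the Crocco transformation \cite{OS}. That method has recently led to global classical solutions \cite{JLY}.

The first proofs in the physical variables are due to Alexandre, Wang, Xu and Yang \cite{AWXY} and to Masmoudi and Wong \cite{MW}. Both use the fact that the loss disappears if a perturbation of $u$ is divided by $u_y$ and then differentiated in $y$. In \cite{AWXY} this is combined with a Nash--Moser iteration. In \cite{MW} it is combined with three levels of approximation, energy estimates for all mixed derivatives, a reduction of high normal derivatives at the wall, and maximum principles. Xu and Zhang \cite{XZ} adapted the latter method to long times. Chen, Wang and Zhang \cite{CWZ} gave a simpler proof by paradifferential calculus, refined in \cite{WZ}. The works \cite{MW,XZ,CWZ,WZ} prescribe an algebraic or exponential rate of decay for $u_y$, whereas \cite{AWXY} does not. Our aim is an elementary proof under the hypotheses of \cite{AWXY}.

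Let $\Omega_T=[0,T]\times\RR^2_+$, $\jy=(1+y^2)^{1/2}$ and $L^2_\ell=\jy^{-\ell}L^2$. We use the norms
\begin{align*}
\|f\|_{\cA^k_\ell}&=\sum_{2i+2j+l\le 2k}\|\jy^\ell\p_t^i\p_x^j\p_y^lf\|_{L^2(\Omega_T)},\\
\|f\|_{\cD^k_0}&=\sum_{2i+2j+l\le 2k}\|\p_t^i\p_x^j\p_y^lf\|_{L^\infty_y(L^2_{t,x})},
\end{align*}
which are equivalent to those of \cite{AWXY}. For functions on $\RR^2_+$ the variable $t$ is omitted. Given a profile $u_0^s(y)$, let $(u^s(t,y),0)$ be the shear flow issued from it, so that $u^s_t=u^s_{yy}$. Put
$$
\mu=\p_yu_0^s,\qquad a=\mu'/\mu,\qquad \sigma=1-u_0^s .
$$
The data $u_0$ are \emph{compatible up to order $n$} if the functions $\p_t^ju|_{t=0}$, $j\le n$, computed formally from \eqref{prandtl}, vanish at $y=0$.

\begin{theo}\label{main}
Let $k\ge5$ be an integer, $\ell>\frac12$ and $M>0$. Assume the following.

{\rm(i)} $\mu>0$ on $[0,\infty)$, $\p_y^{2j}u_0^s(0)=0$ for $0\le j\le k+4$, and
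$$\|\jy^\ell(u_0^s-1)\|_{H^{2k+9}}+\|a\|_{H^{2k+7}}\le M.$$

{\rm(ii)} $u_0=u_0^s+\tilde u_0$ is compatible up to order $k+4$, $\p_yu_0\ge\mu/2$, and
$$\|\tilde u_0\|_{\cA^{2k+9}_\ell(\RR^2_+)}+\|\p_y\tilde u_0/\mu\|_{\cA^{2k+9}_\ell(\RR^2_+)}\le M.$$
Then there are $T,C>0$, depending only on $k,\ell,M$, with these properties.

{\rm(1)} Problem \eqref{prandtl} has a classical solution on $[0,T]$ such that
\begin{equation}\label{class}
u-u^s\in\cA^k_\ell,\qquad \frac{\p_y(u-u^s)}{\mu}\in\cA^k_{\ell'},\qquad v\in\cD^{k-1}_0 .
\end{equation}
Here $\ell'$ is any number in $[0,\ell]$ with $\jy^{\ell'}a\in H^{2k+7}$. In particular $\ell'=0$ is always allowed.

{\rm(2)} It is the only classical solution with $u-u^s\in\cA^k_\ell$. If $u_0^1,u_0^2$ both satisfy {\rm(ii)}, then for $0\le p\le k-1$ the corresponding solutions satisfy
\begin{equation}\label{stab}
\|u^1-u^2\|_{\cA^p_\ell}+\|v^1-v^2\|_{\cD^{p-1}_0}\le C\Big\|\p_y\Big(\frac{u_0^1-u_0^2}{\mu}\Big)\Big\|_{\cA^p_\ell(\RR^2_+)} .
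\end{equation}
\end{theo}

In \cite[Theorem 1.1]{AWXY} the norms in (ii) are assumed small, which implies $\p_yu_0\ge\mu/2$. Theorem \ref{main} therefore contains that theorem, with one exception: the second membership in \eqref{class} is asserted there with $\ell'=\ell$. (We refer throughout to the preprint of March 2012.) We do not prove that assertion, because it is false for every admissible profile.

\begin{prop}\label{false}
Let $u_0^s$ satisfy {\rm(i)}. There are arbitrarily small $\tilde u_0\in C_c^\infty(\RR^2_+)$ satisfying {\rm(ii)} for which a solution in the class \eqref{class} can exist only if $a\in L^2_{\ell'}$. This condition always fails when $\ell'>\frac12$. For some profiles it fails for every $\ell'>0$.
\end{prop}

\begin{rema}\rm
The cancellation in Section \ref{s3} is that of \cite{AWXY,MW}. The idea of using it only at top order, with weighted sup norms at lower order, is from \cite{MW}. A decaying weight for the good unknown appears in \cite{CWZ,WZ}. Difference quotients occur in Oleinik's method of lines, in the Crocco variables \cite{OS}, and Duhamel's formula is the basis of the analytic theory \cite{SC}. The loss of decay behind Proposition \ref{false} was noticed, in other forms, in \cite{LY,XZ}.
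\end{rema}

\begin{rema}\rm
The simplification comes from the approximation and from the order of the steps. With a difference quotient in place of $\p_x$, the problem is a semilinear heat equation in $y$, and the vorticity equation keeps its exact form. The approximate solutions need only three normal derivatives, so the data never have to be corrected for compatibility. Higher regularity in $(t,y)$ is recovered after the limit from the heat equation, by spending tangential derivatives. As in \cite{AWXY}, and unlike \cite{MW}, the solution obtained is less regular than the data.
\end{rema}

Section \ref{s2} collects facts on weights, difference quotients and the heat equation. Section \ref{s3} contains the linear estimate. The approximate solutions are defined in Section \ref{s4}, and existence is proved in Section \ref{s5}. Section \ref{s6} treats uniqueness and stability, and Section \ref{s7} proves Proposition \ref{false}.

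\section{Preliminary}\label{s2}

Throughout, $T\le1$ and $m=2k+3$. Constants depend only on $k,\ell,M$ unless we say otherwise.

\subsection{Difference quotients and the moving frame}

Let $E^s=\RR\oplus H^s(\RR_x)$ be the Hilbert space of sums of a constant and an $H^s$ function. Its norm is $|\cdot|_s$ and its inner product is $(\cdot,\cdot)_s$. For $s\ge1$ it is an algebra, and
\begin{equation}\label{tame}
|bf|_s\le C(|b|_1|f|_s+|b|_s|f|_1).
\end{equation}
Set
$$
Df(x)=\frac{f(x+h)-f(x-h)}{2h}\quad\text{if }0<h\le1,\qquad D=\p_x\quad\text{if }h=0 .
$$
The operator $D$ is skew-adjoint and commutes with $\p_x$. It satisfies $|Df|_s\le|f|_{s+1}$, and $|Df|_s\le h^{-1}|f|_s$ if $h>0$. Uniformly in $h$, we have
\begin{align}
|[D,b]f|_p&\le C|b|_{p+2}|f|_p\qquad (f\in H^p),\label{c1}\\
|[\p_x^n,b]Df|_0&\le C(|b|_2|f|_n+|b|_n|f|_2),\label{c2}\\
|(bDf,f)_p|&\le C|b|_{\max(p,2)}|f|_p^2 .\label{c3}
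\end{align}
Indeed, \eqref{c1} follows from the identity
$$[D,b]f(x)=\sum_\pm\frac{b(x\pm h)-b(x)}{\pm2h}\,f(x\pm h),$$
and \eqref{c2} is Moser's product inequality for $b_x$ and $Df$. For \eqref{c3}, use $2(bDf,f)_0=-([D,b]f,f)_0$ for $f\in L^2$, together with Leibniz' rule and \eqref{c2}.

In Sections \ref{s2}--\ref{s6} we replace $(u,v)(t,x,y)$ by $(u-1,v)(t,x+t,y)$. This Galilean change preserves the equation and, up to constants, the norms $\cA^p_\ell$ and $\cD^p_0$. Problem \eqref{prandtl} becomes the case $h=0$ of
\begin{equation}\label{Ph}
\begin{cases}
u_t+uDu+v\omega=\omega_y,\qquad u=-\int_y^\infty\omega\,dz,\qquad v=-\int_0^yDu\,dz,\\
u|_{y=0}=-1,\qquad \omega|_{t=0}=\omega_0:=\p_yu_0 .
\end{cases}
\end{equation}
For every $h$, differentiation in $y$ gives
\begin{equation}\label{vort}
\omega_t+uD\omega+v\omega_y=\omega_{yy}.
\end{equation}

\subsection{Weights}

A \emph{weight} is a positive function $\rho(y)$ with $|\rho'|\le C\rho$. We write
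$$\|f\|_{s,\rho}=\sup_{y\ge0}\,|f(\cdot,y)|_s/\rho(y).$$

Let $A=1+\|a\|_{L^\infty}$. Since $\mu(y+z)\ge e^{-Az}\mu(y)$ for $z\ge0$, we have $\sigma=\int_y^\infty\mu\ge\mu/A$. So both $\mu$ and $\sigma$ are weights. Moreover
\begin{equation}\label{decay}
\sigma\in L^1,\qquad \sqrt y\,\sigma\in L^2,\qquad \sqrt y\,\mu\in L^2_\ell .
\end{equation}
The first two follow from $\sigma\in L^2_\ell$. The third follows from $\mu^2\le-\frac A2(\sigma^2)'$ and an integration by parts. In \eqref{Ph}, a bound $|\omega|_s\le C\mu$ thus implies $|u|_s\le C\sigma$ and $|v|_{s-1}\le C$. This decay of $u$ is the reason for changing frame.

With $q_0=\p_y\tilde u_0/\mu$, define a third weight $\kappa>0$ by
$$
\kappa(y)^2=\int_0^\infty e^{-|y-z|}\Big(\sigma^2+\sum_{l\le2k+7}|\p_z^la|^2+\sum_{l+s\le2k+7}|\p_z^lq_0|_s^2\Big)dz .
$$
Then $\kappa\in L^\infty\cap L^2_{\ell'}$ and $\sigma\le C\kappa$. Since $\omega_0-\mu=\mu q_0$, Sobolev's inequality on $[y,y+1]$ gives
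\begin{equation}\label{data}
|\p_y^l(\omega_0-\mu)|_s\le C\kappa\mu\quad(l+s\le m+3),\qquad |\p_y^l\mu|\le C\kappa\mu\quad(1\le l\le m+3).
\end{equation}
By (ii) we also have
\begin{equation}\label{data2}
\omega_0\ge\mu/2,\qquad \int_0^\infty\omega_0\,dy=1,\qquad \p_y\omega_0|_{y=0}=0 .
\end{equation}
Until Section \ref{s5.2}, \eqref{data} and \eqref{data2} are all that we use about $\omega_0$.

\subsection{The heat equation}

Consider, for $E^s$-valued functions on $[0,T]\times\RR_+$,
\begin{equation}\label{heat}
f_t-f_{yy}=F,\qquad f|_{t=0}=0 .
\end{equation}

\begin{lemm}\label{duhamel}
For any weight $\rho$, the solution of \eqref{heat} with the homogeneous Dirichlet or Neumann condition satisfies
$$
\|f(t)\|_{s,\rho}+\|f_y(t)\|_{s,\rho}\le C\int_0^t\frac{\|F(\tau)\|_{s,\rho}}{\sqrt{t-\tau}}\,d\tau .
$$
In the Neumann case, the same bound holds with $(f_y,F_y)$ in place of $(f,F)$.
\end{lemm}

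\begin{proof}
By reflection, either heat kernel satisfies
$$|\p_y^lK(t,y,z)|\le Ct^{-(1+l)/2}e^{-(y-z)^2/8t},\qquad l=0,1.$$
Insert this and $\rho(z)\le e^{C|y-z|}\rho(y)$ in Duhamel's formula. In the Neumann case, $f_y$ solves the Dirichlet problem with source $F_y$.
\end{proof}

For non-integer $\alpha>0$, let $C^\alpha$ be the parabolic H\"older space, of order $\alpha$ in $y$ and $\alpha/2$ in $t$. We quote the classical Schauder theorem \cite[Chapter IV, Theorem 5.3]{LSU}. Let $J$ be a bounded interval, $\alpha>1$, and $F\in C^{\alpha-1}([0,T]\times J)$ scalar. Set $f^{(0)}=0$ and $f^{(i+1)}=\p_y^2f^{(i)}+\p_t^iF|_{t=0}$. If $\p_yf^{(i)}=0$ on $\p J$ for $2i<\alpha$, then the Neumann problem for \eqref{heat} on $J$ has a solution with $\|f\|_{C^{\alpha+1}}\le C\|F\|_{C^{\alpha-1}}$.

Write $f\in\cH^\alpha_s(\rho)$ if $\|f\|_{C^\alpha([0,T]\times[y,y+1];E^s)}\le C\rho(y)$ for all $y\ge0$.

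\begin{lemm}\label{schauder}
Let $f\in\cH^\alpha_s(\rho)$ solve \eqref{heat} with the Neumann condition, where $\alpha>1$ and $F\in\cH^{\alpha-1}_s(\rho)$. If $\p_yf^{(i)}|_{y=0}=0$ for $2i<\alpha$, then $f\in\cH^{\alpha+1}_s(\rho)$.
\end{lemm}

\begin{proof}
Take a cut-off $\chi$ equal to $1$ on $[y,y+1]$, supported within distance $2$ of this interval, and constant near $0$. Then $\chi f$ solves \eqref{heat} with source $\chi F-2\chi'f_y-\chi''f$, whose $C^{\alpha-1}$ norm is at most $C\rho(y)$. Apply the Schauder theorem to $(\chi f,e)_s$ for each unit vector $e\in E^s$.
\end{proof}

\section{The linearized Prandtl equation}\label{s3}

Let $0\le h\le1$. The linearization of \eqref{Ph} at a solution $(u,v,\omega)$ is
$$
\cL\delta=\delta_t+uD\delta+\delta Du+v\delta_y-\omega\int_0^yD\delta\,dz-\delta_{yy}.
$$
We write $\|\cdot\|_p$ for the norm of $L^2(\RR_+;H^p_x)$.

\begin{prop}\label{linear}
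Let $0\le p\le k-1$. Suppose that $\omega\ge\mu/4$ and $|\p_y^l\omega|_{p+2}\le C\mu$ for $l\le2$. Let $\delta|_{y=0}=0$, and let $\delta,\delta_t,\delta_y,\delta_{yy}$ be bounded with values in $H^p$ (in $H^{p+1}$ if $h=0$). Put
$$\phi=\delta/\omega,\qquad w=\phi_y .$$
Then for every nonincreasing weight $\rho$, uniformly in $h$,
\begin{equation}\label{energy}
\|\rho w(t)\|_p^2\le C\|\rho w(0)\|_p^2+C\int_0^t\|\rho\mu^{-1}\cL\delta\|_p^2\,d\tau .
\end{equation}
\end{prop}

\begin{proof}
We may replace $\rho$ by $\rho\min(1,e^{A(R-y)})$ and let $R\to\infty$ at the end. All the integrals below then converge.

Substitute $\delta=\omega\phi$ in $\cL\delta$, use \eqref{vort}, and divide by $\omega$. This gives
\begin{equation}\label{phi}
\phi_t+uD\phi-\int_0^yD(\omega\phi)\,dz=w_y+\Gamma,
\end{equation}
where
$$
\Gamma=\Big(\frac{2\omega_y}{\omega}-v\Big)w-\phi Du+\frac1\omega\big(\cL\delta+u\phi D\omega-u[D,\omega]\phi\big).
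$$
The left side of \eqref{phi} vanishes at $y=0$, and its $y$-derivative is
$$w_t+uDw+\omega D\phi-D(\omega\phi)=w_t+uDw-[D,\omega]\phi .$$
This is the cancellation. Since $|u|_{p+2}\le C\sigma$ and $\mu\le A\sigma$, estimate \eqref{c1} yields
$$
|\Gamma|_p+|[D,\omega]\phi|_p\le C\big(|w|_p+\sigma|\phi|_p+\mu^{-1}|\cL\delta|_p\big).
$$
Take the $H^p$ inner product of \eqref{phi} with $-\p_y(\rho^2w)$, integrate in $y$, and integrate by parts on the left. By \eqref{c3} and Young's inequality,
$$
\frac d{dt}\|\rho w\|_p^2+\|\rho w_y\|_p^2\le C\big(\|\rho w\|_p^2+\|\rho\sigma\phi\|_p^2+\|\rho\mu^{-1}\cL\delta\|_p^2\big).
$$
As $\rho$ is nonincreasing,
\begin{equation}\label{phibound}
\rho(y)|\phi(\cdot,y)|_p\le\int_0^y\rho|w|_p\,dz\le\sqrt y\,\|\rho w\|_p .
\end{equation}
Hence $\|\rho\sigma\phi\|_p\le C\|\rho w\|_p$ by \eqref{decay}, and Gronwall's lemma gives \eqref{energy}.
\end{proof}

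\section{Approximation scheme for the nonlinear equation}\label{s4}

In this section $0<h\le1$.

\subsection{The approximate solutions}

We take $g=\omega-\omega_0$ as the unknown, and define $u,v$ by the integrals in \eqref{Ph}. Equation \eqref{vort}, with the Neumann condition, reads
\begin{equation}\label{g}
g_t-g_{yy}=F:=\p_y^2\omega_0-uD\omega-v\omega_y,\qquad g_y|_{y=0}=0,\qquad g|_{t=0}=0 .
\end{equation}
Note that
\begin{equation}\label{Fy}
F_y=\p_y^3\omega_0-\omega D\omega-uD\omega_y+\omega_yDu-v\omega_{yy}.
\end{equation}
Let $Y^s$ be the space of $C^2$ functions $g:[0,\infty)\to E^s$ for which $\|g\|_{Y^s}=\sum_{l\le2}\|\p_y^lg\|_{s,\kappa\mu}$ is finite.

\begin{lemm}\label{picard}
Problem \eqref{g} has a unique local solution, continuous in $t$ with values in $Y^m$. It continues in $[0,1]$ as long as $\|g\|_{Y^1}$ stays bounded, and it solves \eqref{Ph}.
\end{lemm}

\begin{proof}
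The source $F$ is a quadratic polynomial in $g$. Each product in $F$ and $F_y$ consists of a bounded factor and one of $D\omega,D\omega_y,\omega_y,\omega_{yy}$, which are $O(\kappa\mu)$ by \eqref{data}. As $D$ is bounded on $E^m$, \eqref{tame} gives
$$
\|F\|_{m,\kappa\mu}+\|F_y\|_{m,\kappa\mu}\le C_h(1+\|g\|_{Y^1})(1+\|g\|_{Y^m}),
$$
and in the same way a Lipschitz bound on bounded subsets of $Y^m$. By Lemma \ref{duhamel}, Duhamel's formula is a contraction for short times. The continuation criterion follows from the displayed bound and Gronwall's lemma.

Integrating \eqref{vort} from $y$ to $\infty$ gives the equation for $u$ in \eqref{Ph}. At $y=0$ it reduces to the ordinary differential equation $u_t+uDu=0$ in $E^m$, with initial value $-1$. Hence $u|_{y=0}=-1$.
\end{proof}

\subsection{A reference flow}

Proposition \ref{linear} measures functions against $\mu$, while $u$ is only $O(\sigma)$, which can be much larger. We therefore subtract the solution of Burgers' equation
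$$B_t+BDB=0,\qquad B|_{t=0}=-\int_y^\infty\omega_0\,dz .$$
For each $y$ this is an ordinary differential equation in $E^{m+2}$, and $B|_{y=0}=-1$.

\begin{lemm}\label{burgers}
On an interval $[0,T_0]$ independent of $h$ and $y$,
$$|B|_{m+2}\le C\sigma,\qquad |B_y|_{m+1}+|B_{yy}|_m\le C\mu .$$
\end{lemm}

\begin{proof}
The bounds hold at $t=0$ by \eqref{data}. Differentiating the equation in $y$ and using \eqref{c3}, we get
\begin{gather*}
\tfrac d{dt}|B|_{m+2}\le C|B|_{m+2}^2,\qquad \tfrac d{dt}|B_y|_{m+1}\le C|B|_{m+2}|B_y|_{m+1},\\
\tfrac d{dt}|B_{yy}|_m\le C|B|_{m+2}|B_{yy}|_m+C|B_y|_{m+1}^2 .
\end{gather*}
Since $\sigma$ and $\mu$ are bounded, the lemma follows.
\end{proof}

The difference $r=u-B$ solves
\begin{equation}\label{r}
r_t-r_{yy}=B_{yy}-uDr-rDB-v\omega,\qquad r|_{y=0}=0,\qquad r|_{t=0}=0 .
\end{equation}
We have $r_y=\omega-B_y$ and $r_{yy}=\omega_y-B_{yy}$, so \eqref{r} gives $|r_t|_m\le C(|r|_m+\mu)$, with a constant that depends on $h$ and $\|g\|_{Y^m}$. Thus, for fixed $h$, the functions $r,r_t,r_y,r_{yy}$ are $O(\mu)$ in $E^m$.

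\section{Existence of classical solutions}\label{s5}

\subsection{Uniform estimates}

\begin{prop}\label{uniform}
There is $T>0$ such that, for all $h\in(0,1]$, the solution of Lemma \ref{picard} exists on $[0,T]$ and satisfies $\omega\ge\mu/4$ and
\begin{equation}\label{ub}
|g|_{m-2}+|g_y|_{m-2}+|g_{yy}|_{m-3}+|g_t|_{m-3}\le C\kappa\mu .
\end{equation}
\end{prop}

\begin{proof}
Put $\delta=\p_x^mr$ and $w=\p_y(\delta/\omega)$, and let
\begin{align*}
X(t)={}&\|\sqrt\sigma\,w\|_0+\|r\|_{m-1,\mu}+\|r_y\|_{m-1,\mu}\\
&+\|g\|_{m-2,\kappa\mu}+\|g_y\|_{m-2,\kappa\mu}+\|g_{yy}\|_{m-3,\kappa\mu}.
\end{align*}
As long as $\omega\ge\mu/4$, the function $X$ is continuous, and $X(0)=0$. We claim that
\begin{equation}\label{claim}
X\le1\ \text{ and }\ \omega\ge\mu/4\ \text{ on }[0,t]\subset[0,T_0]\qquad\Longrightarrow\qquad X(t)\le C\sqrt t .
\end{equation}
The conclusion of \eqref{claim} also gives $\omega\ge(\frac12-C\sqrt t)\mu$. So a continuity argument and Lemma \ref{picard} prove the proposition, the bound on $g_t$ coming from \eqref{g}.

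\emph{Step 1: the coefficients.} From $\omega=B_y+r_y$ we get $|\omega|_{m-1}\le C\mu$ and $|u|_{m-1}\le C\sigma$. Next,
$$|\delta|_0\le C\mu\int_0^y|w|_0\,dz,\qquad \int_0^\infty\sigma|w|_0\,dz\le\|\sigma\|_{L^1}^{1/2}X\le C .$$
Since $\sigma$ decreases, it follows that $\sigma|\delta|_0\le C\mu$. By Fubini's theorem, it also follows that $\int_0^\infty|\delta|_0\,dy\le C$. With Lemma \ref{burgers}, we obtain
\begin{equation}\label{coef}
\sigma|r|_m\le C\mu,\qquad |u|_m\le C,\qquad |v|_{m-1}\le\int_0^\infty|u|_m\,dy\le C .
\end{equation}

\emph{Step 2: the lower order norms.} By \eqref{coef}, the right side of \eqref{r} is $O(\mu)$ in $E^{m-1}$. For instance, $|uDr|_{m-1}\le C\sigma|r|_m\le C\mu$. Similarly $|uD\omega|_{m-2}\le C\sigma\mu\le C\kappa\mu$, and then \eqref{data}, \eqref{g} and \eqref{Fy} give
$$|F|_{m-2}+|F_y|_{m-3}\le C\kappa\mu .$$
By Lemma \ref{duhamel}, the last five terms of $X$ are at most $C\sqrt t$.

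\emph{Step 3: the highest derivative.} Applying $\p_x^m$ to \eqref{r} gives
\begin{align*}
\cL\delta={}&\p_x^m(B_{yy}-rDB)+\delta Du-[\p_x^m,u]Dr\\
&-v\,\p_x^mB_y+\omega\int_0^yD\p_x^mB\,dz-\sum_{0<j<m}\binom mj\p_x^jv\,\p_x^{m-j}\omega .
\end{align*}
By \eqref{c2} and Lemma \ref{burgers}, the $L^2_x$ norm of the first line is at most
$$C\big(\mu+\sigma|r|_m+|u|_m|r|_2\big).$$
That of the second line is at most $C(\mu+|v|_{m-1}|\omega|_{m-1})$. Hence $|\cL\delta|_0\le C\mu$. Proposition \ref{linear}, with $p=0$ and $\rho=\sqrt\sigma\in L^2$, now gives $\|\sqrt\sigma\,w\|_0\le C\sqrt t$. This proves \eqref{claim}.
\end{proof}

\subsection{Convergence and regularity}\label{s5.2}

By \eqref{ub} and interpolation, $g$ is bounded in $\cH^{3/2}_{2k}(\kappa\mu)$ uniformly in $h$. By the Arzel\`a--Ascoli theorem, $g,g_x,g_y$ converge locally uniformly along a sequence $h\to0$. By dominated convergence, so do $u,u_x,v$. The limit solves \eqref{Ph} and \eqref{g} with $h=0$, and it keeps the bounds of Proposition \ref{uniform}. We show by induction that
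\begin{equation}\label{ind}
g\in\cH^{j+1/2}_{2k+1-j}(\kappa\mu),\qquad 1\le j\le2k .
\end{equation}

The case $j=1$ is known. Assume \eqref{ind} for some $j<2k$, and put $\alpha=j+\frac12$ and $s=2k-j\ge1$. By \eqref{data} and integration in $y$,
$$u\in\cH^\alpha_{s+1}(\sigma),\qquad v\in\cH^\alpha_s(1),\qquad \omega_x,\ \omega_y\in\cH^{\alpha-1}_s(\kappa\mu).$$
Hence $F\in\cH^{\alpha-1}_s(\kappa\mu)$. For $i\ge1$, the functions $f^{(i)}$ of Lemma \ref{schauder} are the formal derivatives $\p_t^i\omega|_{t=0}$. For $2i<\alpha$ we have $i+1\le k$, so the compatibility conditions give
$$\p_t^i\omega_y=\p_t^i(u_t+uu_x+v\omega)=0\qquad\text{at }t=y=0 .$$
Lemma \ref{schauder} therefore yields \eqref{ind} for $j+1$.

From \eqref{data}, \eqref{ub} and \eqref{ind} we conclude that
\begin{equation}\label{reg}
|\p_t^i\p_y^l(\omega-\mu)|_{2k+1-2i-l}\le C\kappa\mu,\qquad 2i+l\le2k .
\end{equation}
In particular the solution is classical. The constant components of $uu_x$ and $v\omega$ in $E^s=\RR\oplus H^s$ vanish. So the constant component of $u$ solves the heat equation, and equals $u^s-1$. The $H^s$ component $\tilde u$ is thus the function $u-u^s$ of Theorem \ref{main}, written in the moving frame. For $2i+2j+l\le2k$, estimate \eqref{reg} gives
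$$
|\p_t^i\p_x^j\p_y^l\tilde u_y|_0\le C\kappa\mu,\qquad\text{and hence}\qquad |\p_t^i\p_x^j\p_y^l\tilde u|_0\le C\sigma .
$$
Since $\kappa\in L^2_{\ell'}$ and $\sigma\in L^2_\ell$, we get $\tilde u_y/\mu\in\cA^k_{\ell'}$ and $\tilde u\in\cA^k_\ell$. Finally, as $\ell>\frac12$, the Cauchy--Schwarz and Sobolev inequalities in $y$ give
\begin{equation}\label{vD}
\Big\|\int_0^yf_x\,dz\Big\|_{\cD^{p-1}_0}\le C\|f\|_{\cA^p_\ell}.
\end{equation}
Thus $v\in\cD_0^{k-1}$, and part (1) of Theorem \ref{main} is proved.

\section{Uniqueness and stability}\label{s6}

\subsection{Uniqueness}

Let $u$ be the solution just constructed, and let $u+\delta$ be another one, with $\delta\in\cA^k_\ell$. Put $\check v=-\int_0^y\delta_x\,dz$. Since $k\ge5$ and $\ell>\frac12$, Sobolev's inequality shows that $\delta_x$ and $\check v$ are bounded and that Proposition \ref{linear} applies to $\delta$ with $h=p=0$. We have $\cL\delta=-\delta\delta_x-\check v\delta_y$, so
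$$\mu^{-1}|\cL\delta|_0\le C(|\phi|_0+|w|_0),$$
where $C$ may now depend on $\delta$. For $\rho=e^{-Ay}$, the norm $\|\rho w\|_0$ is finite. Also $\|\rho\phi\|_0\le\|\rho w\|_0$, by Young's convolution inequality. Then \eqref{energy} and Gronwall's lemma give $w=0$, that is, $\delta=0$.

\subsection{Stability}

Put
$$\delta_0=u_0^1-u_0^2,\qquad \phi_0=\delta_0/\mu,\qquad I=\|\p_y\phi_0\|_{\cA^p_\ell(\RR^2_+)},$$
and assume $I<\infty$. Since $\phi_0|_{y=0}=0$, $\ell>\frac12$ and $\mu\in L^2_\ell$, we have
\begin{equation}\label{I}
\sup_y|\phi_0|_p+\|\delta_0\|_{\cA^p_\ell(\RR^2_+)}\le CI .
\end{equation}

\emph{Step 1: tangential derivatives.} Let $\kappa$ be the sum of the weights attached to $u_0^1$ and $u_0^2$. Conditions \eqref{data} and \eqref{data2} are convex, so they hold for $\omega_0^\theta=\p_y(u_0^2+\theta\delta_0)$, $0\le\theta\le1$. These intermediate data may violate the higher compatibility conditions, but Proposition \ref{uniform} does not use those.

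Fix $h>0$, and let $u^\theta$ be the corresponding solution of \eqref{Ph} on $[0,T]$. Duhamel's formula for \eqref{g} is a polynomial equation in $(\theta,g)$. Its derivative in $g$ is the identity minus a Volterra operator, and so is invertible. By the implicit function theorem, $g$ is a $C^1$ function of $\theta$ with values in $C([0,T];Y^m)$. The derivative $\p_\theta u^\theta$ has no constant component, vanishes at $y=0$, and solves $\cL\,\p_\theta u^\theta=0$.

For this function, $w(0)=\p_y(b\phi_0)$ with $b=\mu/\omega_0^\theta$. By \eqref{data} and \eqref{data2}, $|b|_{p+1}\le C$ and $|b_y|_{p+1}\le C\kappa\in L^2$. Hence $\|w(0)\|_p\le CI$ by \eqref{I}. Proposition \ref{linear} with $\rho=1$, together with \eqref{phibound}, gives
$$|\p_\theta u^\theta|_p\le CI\sqrt y\,\mu .$$
Integrate in $\theta$ and let $h\to0$. By uniqueness, the limits at $\theta=1,0$ are $u^1,u^2$. So $\delta=u^1-u^2$ satisfies
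\begin{equation}\label{tang}
|\delta(t,\cdot,y)|_p\le CI\sqrt y\,\mu(y).
\end{equation}

\emph{Step 2: the other derivatives.} The function $\delta$ vanishes at $y=0$ and solves
\begin{equation}\label{diff}
\delta_t-\delta_{yy}=G:=-u^1\delta_x-u^2_x\delta-v^1\delta_y+u^2_y\int_0^y\delta_x\,dz .
\end{equation}
By \eqref{reg}, the derivatives $\p_t^i\p_x^j\p_y^l$ with $2i+2j+l\le2k-2$ of $u^1,u^2_x,v^1$ are bounded, and those of $u^2_y$ are $O(\mu)$. Set
$$
[f]_{n,s}=\sum_{2i+l\le2n}\|\jy^\ell\p_t^i\p_y^lf\|_{L^2_{t,y}(H^s_x)},\qquad N_n=[\delta]_{n,p-n}.
$$
These quantities are finite for $\delta$, and $\|\delta\|_{\cA^p_\ell}\le C\sum_{n\le p}N_n$. By \eqref{tang} and \eqref{decay}, $N_0\le CI$.

Let $n<p$ and $s=p-n-1$. Leibniz' rule gives
$$[G]_{n,s}\le C(N_n+[\delta_y]_{n,s});$$
for the last term of $G$ we use $\ell>\frac12$ and $\mu\in L^2_\ell$. In the same way, eliminating time derivatives at $t=0$ by \eqref{diff} and using \eqref{I}, we get
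$$\|\p_t^n\delta|_{t=0}\|_{\cA^{p-n}_\ell(\RR^2_+)}\le CI .$$
Apply $\p_t^n$ to \eqref{diff}, take the $H^s$ inner product with $\jy^{2\ell}\p_t^{n+1}\delta$, and integrate in $(t,y)$. This yields
$$
[\p_t^{n+1}\delta]_{0,s}\le C\big(I+[G]_{n,s}+[\delta_y]_{n,s}\big).
$$
The remaining derivatives in $N_{n+1}$ are recovered from $\delta_{yy}=\delta_t-G$. Hence
$$N_{n+1}\le C(I+N_n+[\delta_y]_{n,s}).$$
Interpolation in $y$ gives $[\delta_y]_{n,s}\le\varepsilon N_{n+1}+C_\varepsilon N_n$ for every $\varepsilon>0$. Therefore $N_{n+1}\le C(I+N_n)$, and by induction $\|\delta\|_{\cA^p_\ell}\le CI$. With \eqref{vD}, this is \eqref{stab}. The proof of Theorem \ref{main} is complete.

\section{Optimality of the weight}\label{s7}

\begin{proof}[Proof of Proposition \ref{false}]
We return to the original frame. Take a small, nonzero function $\tilde u_0\ge0$ with compact support in the open half-plane. Near the wall $u_0=u_0^s$, so (ii) holds. The function
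$$d(x)=\int_0^\infty\p_x\tilde u_0\,dy$$
is not identically zero.

Let $u$ be a solution in the class \eqref{class}, and put $q=\p_y(u-u^s)/\mu$. At $t=0$ and for large $y$, we have $u_y=\mu$ and $v=-d$. There the vorticity equation gives $u_{yt}=\mu''+d\mu'$, while $u^s_{yt}=\mu''$. Hence
$$q_t(0,x,y)=d(x)\,a(y)\qquad\text{for large }y .$$
As $q_t,q_{tt}\in L^2_{\ell'}(\Omega_T)$, the trace $q_t|_{t=0}$ lies in $L^2_{\ell'}(\RR^2_+)$. So $a\in L^2_{\ell'}$.

If $\ell'>\frac12$, this implies $(\log\mu)'=a\in L^1$. Then $\mu$ is bounded below by a positive constant, which contradicts $\int_0^\infty\mu=1$.

Finally, take $a=-y\jy^{-3/2}/\log(2+y^2)$ and $\mu=c\exp\int_0^ya$, with $c$ chosen so that $\int_0^\infty\mu=1$. Then $a$ belongs to every $H^s$, and $\mu$ is even and rapidly decreasing. So $u_0^s=\int_0^y\mu$ satisfies (i) for some $M$. But $a\notin L^2_{\ell'}$ for every $\ell'>0$.
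\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} Alexandre, R., Wang, Y.-G., Xu, C.-J. \& Yang, T.: Well-posedness of the Prandtl equation in Sobolev spaces, arXiv:1203.5991 (2012); {\it J. Amer. Math. Soc.}, 28 (2015), 745--784.

\bibitem{CWZ} Chen, D., Wang, Y. \& Zhang, Z.: Well-posedness of the Prandtl equation with monotonicity in Sobolev spaces, {\it J. Differential Equations}, 264 (2018), 5870--5893.

\bibitem{GD} G\'erard-Varet, D. \& Dormy, E.: On the ill-posedness of the Prandtl equation, {\it J. Amer. Math. Soc.}, 23 (2010), 591--609.

\bibitem{JLY} Jia, H., Lei, Z. \& Yuan, C.: Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134 (2026).

\bibitem{LSU} Ladyzhenskaya, O. A., Solonnikov, V. A. \& Ural'tseva, N. N.: {\it Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monographs 23, Amer. Math. Soc., 1968.

\bibitem{LY} Liu, C.-J. \& Yang, T.: Ill-posedness of the Prandtl equations in Sobolev spaces around a shear flow with general decay, arXiv:1605.00102 (2016).

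\bibitem{MW} Masmoudi, N. \& Wong, T. K.: Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, {\it Comm. Pure Appl. Math.}, 68 (2015), 1683--1741.

\bibitem{OS} Oleinik, O. A. \& Samokhin, V. N.: {\it Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{SC} Sammartino, M. \& Caflisch, R. E.: Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I, {\it Comm. Math. Phys.}, 192 (1998), 433--461.

\bibitem{WZ} Wang, Y. \& Zhang, Z.: Blow-up criterion for the 2-D Prandtl equation, arXiv:2002.06327 (2020).

\bibitem{XZ} Xu, C.-J. \& Zhang, X.: Long time well-posedness of the Prandtl equations in Sobolev space, arXiv:1511.04850 (2015).

\end{thebibliography}
\end{document}
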